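\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\define}{\textbf}
\renewcommand{\phi}{\varphi}
\newcommand{\exterior}{\textstyle\bigwedge}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\hP}{\widehat{P}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}

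\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Degeneracy loci for parabolic subgroups]{Degeneracy loci for parabolic subgroups with finitely many orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a determinantal formula for the degeneracy locus attached to any $P$-orbit in $\fg/\fp$, for every parabolic subgroup $P$ of a complex simple group which has finitely many such orbits. Anderson's formulas for triality-symmetric morphisms are the case of one parabolic subgroup of $G_2$. The proof uses vector bundles on the modular curves of level at most five.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

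A degeneracy locus formula expresses the class of the set where a morphism of vector bundles becomes special as a universal polynomial in Chern classes. For the rank loci of an arbitrary morphism this is the Giambelli--Thom--Porteous formula, and the symmetric and skew-symmetric versions are in \cite{ht,jlp}. Anderson \cite{and} added a case of exceptional type. If $E$ has rank $2$, a \emph{triality-symmetric} morphism $E\to End(E)\oplus E^*$ is a section of $(\Sym^3E^*\otimes\exterior^2E)\oplus\exterior^2E^*$. By \cite[Theorem 1.2]{and}, its loci of rank at most $1$ and of rank $0$ have classes
\begin{equation}\label{eq:anderson}
3x_1x_2(x_1+x_2)\quad\text{and}\quad x_1x_2(x_1+x_2)(2x_1-x_2)(2x_2-x_1)
\end{equation}
when they have the expected codimension in a Cohen--Macaulay base. Here $x_1,x_2$ are Chern roots of $E^*$.

In each of these cases the morphisms in one fiber form the tangent space $\fg/\fp$ of a homogeneous variety $G/P$, and the loci come from $P$-orbit closures. Anderson poses the problem of finding the classes of such orbit closures in general \cite[\S1]{and}. We solve it for every $P$ that has finitely many orbits on $\fg/\fp$.

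Let $G$ be a complex simple group, $P$ a proper parabolic subgroup, and $T\subseteq L\subset P$ a maximal torus and a Levi subgroup, with Weyl group $W_L$. Put $V=\fg/\fp$, and divide the roots into those of $\fp$ and those of $V$, writing $\Phi=\Phi_P\sqcup\Phi_V$. Choose simple roots for which $\Phi_V$ is positive, and let $d\in\ft$ take the value $0$ on the simple roots of $L$ and $1$ on the others. The \define{depth} of $P$ is $k=\max_{\beta\in\Phi}\beta(d)$.

By \cite{hr,jr}, there are finitely many orbits on $V$ exactly when $k\le4$, or when $k=5$ and $P$ belongs to a short list in types $D_r$, $E_6$, $E_7$ (see \S\ref{subsec:finite}). This includes every maximal parabolic subgroup of every simple group, apart from two in $E_8$. \emph{We assume from now on that $P$ has finitely many orbits on $V$.} The orbits are then stable under scalars.

\begin{definition}
Let $\cP$ be a principal $P$-bundle on a variety $X$, let $\cV=\cP\times^PV$, and let $\cL$ be a line bundle. For a morphism $\phi:\cL\to\cV$ and an orbit $O\subseteq V$, the \define{degeneracy locus} $D_O(\phi)$ is the scheme-theoretic preimage, under the section $\phi$, of the subvariety of $\cV\otimes\cL^*$ with fiber $\overline O$.
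\end{definition}

A $W_L$-invariant polynomial $F$ on $\ft$ of degree at most $c$, homogenized to degree $c$ with the variable $h=c_1(\cL)$, defines a characteristic class $F(\cP,\cL)\in H^{2c}X$. Our polynomials will be built from a hyperplane arrangement. For an affine subspace $\fa\subseteq\ft$, let $W_\fa$ be its stabilizer in $W_L$, and put
\[
V_\fa=\bigoplus_{\beta\in\Phi_V,\ \beta|_\fa=1}\fg_\beta,\qquad
\fp_\fa=\ft\oplus\bigoplus_{\alpha\in\Phi_P,\ \alpha|_\fa=0}\fg_\alpha .
\]

\begin{definition}
A \define{flat} is a nonempty intersection of hyperplanes $\{\beta=1\}$ with $\beta\in\Phi_V$; the whole space $\ft$ is allowed. A flat $\fa$ is \define{residual} if
\[
\dim\fp_\fa-\dim V_\fa=\dim\fa .
\]
For a general $x\in V_\fa$, let $O_\fa$ be the $P$-orbit of $x$, let $c_\fa$ be its codimension, and define a polynomial function of $\xi\in\fa$ by
\[
e_\fa(\xi)=\det\bigl(\ad\xi-1 \bigm| V/[\fp,x]\bigr).
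\]
\end{definition}

\begin{theorem}\label{thm:orbits}
The map $\fa\mapsto O_\fa$ induces a bijection from $W_L$-classes of residual flats to $P$-orbits in $V$, and $e_\fa\ne0$ for each residual flat.

If $k\le4$, let $\gamma$ be the orthogonal projection of $\frac6{k+1}d$ to the residual flat $\fa$. Then the rational function
\begin{equation}\label{eq:R}
R_\fa=\prod_{\beta\in\Phi_V,\ \beta(\gamma)>1}(\beta-1)\Bigm/\prod_{\alpha\in\Phi_P,\ \alpha(\gamma)>0}\alpha
\end{equation}
has degree $c_\fa$, and its restriction to $\fa$ is $e_\fa$.
\end{theorem}

Now fix a residual flat $\fa$, and write $c=c_\fa$. From each $W_L$-class of residual flats $\fb$ with $c_\fb\le c$ take one representative, $\fa$ being among them. On $\fb$ choose general points, called \define{nodes}, in number equal to the dimension of the space $\Q[\fb]^{W_\fb}_{\le c-c_\fb}$ of invariants of degree at most $c-c_\fb$. Thus $\fa$ receives one node $\xi_1$; call the others $\xi_2,\xi_3,\dots$. Let $f_1,\dots,f_m$ be a basis of $\Q[\ft]^{W_L}_{\le c}$, and put $\Delta(z_1,\dots,z_m)=\det\bigl(f_i(z_j)\bigr)$. Our main result is the following.

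\begin{theorem}\label{thm:main}
There are exactly $m$ nodes, $\Delta(\xi_1,\dots,\xi_m)\neq0$, and the equivariant class of $\overline{O_\fa}$ is the polynomial
\begin{equation}\label{eq:det}
F_\fa(\xi)=e_\fa(\xi_1)\,\frac{\Delta(\xi,\xi_2,\dots,\xi_m)}{\Delta(\xi_1,\xi_2,\dots,\xi_m)}.
\end{equation}
If $k\le2$, and $W_\gamma$ is the stabilizer of $\gamma$ in $W_L$, then also
\begin{equation}\label{eq:sum}
F_\fa=\sum_{w\in W_L/W_\gamma}w(R_\fa).
\end{equation}

Let $\phi:\cL\to\cV$ be a morphism for which $D=D_{O_\fa}(\phi)$ has pure codimension $c$. Then $F_\fa(\cP,\cL)\cap[X]$ is the class of a positive cycle with support $D$. This cycle is $[D]$ if $X$ is Cohen--Macaulay and $\phi$ sends the generic points of $D$ into the Cohen--Macaulay locus of $\overline{O_\fa}$ (for instance, into $O_\fa$).
\end{theorem}

The formulas \eqref{eq:anderson} are the case $G=G_2$, $k=2$, $h=0$; see \S\ref{sec:triality}. Formula \eqref{eq:sum} covers all adjoint varieties and all isotropic Grassmannians. For $k\le4$, every ingredient of \eqref{eq:det} is read off from the root system. In the listed cases of depth $5$ we do not have an analogue of \eqref{eq:R}, and $c_\fa$ and $e_\fa$ must be computed from the cokernel of $\ad x$. We do not treat parabolic subgroups with infinitely many orbits, or the variant of Anderson's problem for Borel orbits.

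The restriction equations of Feh\'er and Rim\'anyi \cite{fr} determine the classes of orbit closures when every orbit has a normal bundle with nonzero equivariant Euler class, and our derivation of \eqref{eq:det} from Theorem \ref{thm:orbits} follows their method. For the group $P$ this condition already fails in the triality case \cite[Remark 5.3]{and}. The assertion $e_\fa\ne0$ says that it always holds for $P\times\C^*$, and proving this is the main work. To each orbit we attach a vector bundle with connection on a modular curve of level at most $5$. These curves are rational, and the resulting vanishing of cohomology controls the stabilizer and the normal space.

Other earlier work on the problem concerns $L$-orbits in the part of $V$ where $d=1$. Classes for $2$-forms and $3$-forms are computed in \cite{fnr}, and degeneracy loci for such orbits are studied through Kempf collapsings in \cite{bfmt}. Our proof of \eqref{eq:sum} also uses a collapsing. On the dual space, classes of Borel orbits of square-zero matrices are found in \cite{rw}.

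Several ideas below are borrowed. Residual flats are modeled on the residual subspaces of Heckman and Opdam \cite{ho}. Kussin, Lenzing and Meltzer \cite{klm} related graded nilpotent operators to bundles on orbifold lines of type $(2,3,p)$. The Serre derivative is treated as a logarithmic connection in \cite{cf}. Lemma \ref{lem:lift} is a version of Weil's construction of connections on indecomposable bundles \cite{weil}, in the moment map form used by Crawley-Boevey \cite{cb}.

\section{Preliminaries}\label{sec:prelim}

We work over $\C$, and (co)homology has rational coefficients. The Killing form of $\fg$ is $\kappa$. We identify $V$ with $\bigoplus_{\beta\in\Phi_V}\fg_\beta$ as a $T$-module, and often write $gv$ for $\Ad(g)v$.

\subsection{Finiteness}\label{subsec:finite}

The dual of $V$ is the nilradical $\fp_u$, and $P$ has finitely many orbits on one of these spaces if and only if it does on the other \cite{pya}. The depth $k$ is the nilpotency class of $\fp_u$. By Hille--R\"ohrle \cite{hr} and J\"urgens--R\"ohrle \cite{jr}, finiteness holds if and only if $k\le4$, or $k=5$ and one of the following holds:
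\begin{itemize}
\item $G$ has type $D_r$, the diagram involution does not preserve $P$, and $[L,L]$ has two simple factors;
\item $G$ has type $E_6$, and $L$ has type $A_1^2A_2$ or $A_3$;
\item $G$ has type $E_7$, and $L$ has type $A_1A_4$.
\end{itemize}

\begin{lemma}\label{lem:levi}
There are an integer $K\in\{2,3,4,5\}$ and an element $d'\in\ft$ with centralizer $L$, such that $\alpha(d')\in\Z$ and $|\alpha(d')|<K$ for every root $\alpha$.
\end{lemma}

\begin{proof}
If $k\le4$, take $d'=d$ and $K=k+1$. If $k=5$, it is enough to show that $L$ is conjugate to a Levi subgroup of a parabolic of depth $4$. We use Bourbaki's numbering. In type $D_r$, up to the diagram involution, the omitted simple roots are $\{i,i+1,r\}$ with $2\le i\le r-3$. Exchanging the first two blocks of $GL_i\times GL_1\times GL_{r-i-1}$ replaces this set by $\{1,i+1,r\}$. In types $E_6$ and $E_7$, each listed type forms one conjugacy class of Levi subgroups. They are obtained by omitting $\{3,5\}$ or $\{1,2,6\}$ in $E_6$, and $\{2,6\}$ in $E_7$. In all cases the corresponding coefficients of the highest root add up to $4$.
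\end{proof}

We fix $d'$ and $K$, with $d'=d$ and $K=k+1$ whenever $k\le4$.

\subsection{Tori and flats}\label{subsec:tori}

Let $\hP=P\times\C^*$ act on $V$ by $(p,t)x=t^{-1}px$. The divisible group $\C^*$ permutes the finitely many $P$-orbits trivially, so $P$ and $\hP$ have the same orbits.

For a rational affine subspace $\fa\subseteq\ft$, let $\fa_0$ be the parallel linear subspace. Let $S_\fa\subseteq T\times\C^*$ be the torus whose Lie algebra is spanned by $\fa\times\{1\}$. Its fixed space in $V$ is $V_\fa$, and its centralizer in $\hP$ is $P_\fa\times\C^*$, where $P_\fa$ is connected with Lie algebra $\fp_\fa$. Conjugacy of maximal tori in this centralizer has two standard consequences. The tori $S_\fa$ and $S_\fb$ are conjugate in $\hP$ if and only if $\fb\in W_L\fa$, and
\begin{equation}\label{eq:normalizer}
N_{\hP}(S_\fa)=\bigcup_{w\in W_\fa}(P_\fa\times\C^*)\,\dot w,
\end{equation}
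where $\dot w\in L$ represents $w$.

\begin{lemma}\label{lem:dense}
For every rational affine subspace $\fa$ and general $x\in V_\fa$, the map $\ad x:\fp_\fa\to V_\fa$ is surjective. Thus $P_\fa$ has a dense orbit in $V_\fa$.
\end{lemma}

\begin{proof}
Some $P$-orbit contains a dense open subset of $V_\fa$. For $x$ in this subset, $V_\fa$ lies in the image of $\ad x:\fp\to V$. This map is $S_\fa$-equivariant, so we may take fixed vectors.
\end{proof}

Call $(x,\fa)$ \define{adapted} if $\fa$ is a flat, $x\in V_\fa$, and $S_\fa$ is a maximal torus of the stabilizer $\hP_x$. In that case the torus $T_0\subseteq T$ with Lie algebra $\fa_0$ is a maximal torus of the normal subgroup $P_x$.

\begin{lemma}\label{lem:adapted}
Every orbit contains a point $x$ belonging to an adapted pair.
\end{lemma}

\begin{proof}
Choose $x$ in the orbit so that a maximal torus $S$ of $\hP_x$ lies in $T\times\C^*$. Then $\Lie S$ consists of the pairs $(\xi,t)$ with $\beta(\xi)=t$ for all $\beta$ in the support of $x$. Since $\hP_x$ surjects onto $\C^*$, so does $S$. Hence the equations $\beta=1$, for these $\beta$, define a nonempty set $\fa$, and $S=S_\fa$.
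\end{proof}

\subsection{Equivariant classes}\label{subsec:classes}

We refer to \cite{af} for equivariant cohomology. We have $H^*_{\hP}V=\Q[\ft]^{W_L}[h]$, and the weights of $V$ are $\beta-h$ for $\beta\in\Phi_V$. Setting $h=1$ identifies $H^{2c}_{\hP}V$ with $\Q[\ft]^{W_L}_{\le c}$. This is the sense in which \eqref{eq:det} is an equivariant class. Restriction to the torus $S_\fa$ becomes restriction of polynomials to $\fa$.

\section{Modular forms}\label{sec:modular}

In this section $\gamma\in\ft$ is rational, and a superscript denotes an eigenspace of $\ad\gamma$. Let $\fm\supseteq\ft$ be a reductive subalgebra of $\fg$ on which $\gamma$ has integer eigenvalues. Put
\[
\fh=\fm^0\oplus\bigoplus_{n\ge2}\fm^n,\qquad\text{so that}\qquad
\fh^\perp=\fm^{-1}\oplus\bigoplus_{n\ge1}\fm^n
\]
is its orthogonal space in $\fm$. Let $s\in\Q$, and let $U\subseteq\fg$ be an $\fm$-submodule on which the eigenvalues of $\gamma$ lie in $s+\Z$. Put
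\[
U^+=U^s\oplus\bigoplus_{n\ge2}U^{s+n}.
\]
The missing summand $U^{s+1}$ has two roles. In the first lemma it receives the tangent map of an orbit. In the second it reflects the absence of modular forms of weight $2$.

\begin{lemma}\label{lem:linear}
Let $\fq\supseteq\ft$ be a parabolic subalgebra of $\fg$, and let $z\in\fm^1$. Put $U'=e^{\ad z}(U\cap\fq)$, and let
\[
\delta:U^s\cap\fq\longrightarrow U^{s+1}/(U^{s+1}\cap\fq)
\]
be induced by $\ad z$.
\begin{enumerate}
\item[(a)] The projection of $U^+\cap U'$ to $U^s$ is $\ker\delta$.
\item[(b)] We have $U=U^++U'$ if and only if $\delta$ is surjective and $U^{s+n}\subseteq\fq$ for all $n<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $e^{-\ad z}$ takes $U'$ to the graded subspace $U\cap\fq$, and takes $U^+$ to
\[
\{v-[z,v]: v\in U^s\}\oplus\bigoplus_{n\ge2}U^{s+n}.
\]
Both assertions follow by comparing components of each degree.
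\end{proof}

\begin{lemma}\label{lem:key}
Let $2\le K\le5$. Let $\eta\in\fm$ be semisimple, with eigenvalues on $\fg$ that are integers of absolute value less than $K$, and suppose that
\begin{equation}\label{eq:residue}
\eta/K-\gamma/6\in\fh^\perp .
\end{equation}
Let $U^-$ be the sum of the eigenspaces of $\ad\eta$ in $U$ with eigenvalue at most $0$.
\begin{enumerate}
\item[(a)] If $s<6/K-1$, then $U=U^++U^-$.
\item[(b)] If $s>0$, then $U^+\cap U^-=0$.
\item[(c)] If $U=\fm$ and $s=0$, then $\kappa$ is nondegenerate on $U^+\cap U^-$, and this subspace commutes with $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first recall some classical facts (see \cite{shimura,zagier}). Let $Y$ be the compact modular curve of full level $K$. Since $K\le5$, we have $Y\cong\PP^1$. The group $\Gamma=SL_2(\Z/K)/\{\pm1\}$ acts on $Y$, and the cusps form a single orbit $C$ of size $12/(6-K)$. A local coordinate at the cusp $\infty$ is $u=q^{1/K}$, and the stabilizer of $\infty$ multiplies $u$ by the $K$th roots of unity.

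Let $\cM=\Omega^1_Y(C)$, trivialized near $\infty$ by $dq/q$. The invariant sections of $\cM^n$ are the modular forms of weight $2n$ for $SL_2(\Z)$. There are no nonzero ones for $n<0$ or $n=1$. For the other $n$, there is an Eisenstein series $\mathsf E_{2n}$ with constant term $1$ (where $\mathsf E_0=1$). With $\mathsf E_2=1-24q-\cdots$ the quasimodular Eisenstein series, the Serre derivative
\[
\vartheta=q\frac{d}{dq}-\frac n6\,\mathsf E_2:\ \cM^n\longrightarrow\cM^n\otimes\Omega^1_Y(C)
\]
is a $\Gamma$-invariant logarithmic connection, for each $n\in\Z$.

\emph{Step 1: a connection.} Write $\eta/K-\gamma/6=\sum_j\theta_j$, where $\theta_j\in\fm^j$ and $j$ runs over $-1,1,2,\dots$. On the bundle
\[
\cE_0=\bigoplus_{n\in\Z}U^{s+n}\otimes\cM^n
\]
we have the invariant logarithmic connection $\nabla=\vartheta-\sum_j\mathsf E_{2j+2}\ad\theta_j$. Near $\infty$ it has the form
\[
\nabla=q\frac d{dq}-\frac{\ad\eta}K+\frac s6+qB(q),
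\]
where $B$ is holomorphic with values in $\ad\fm+\C\cdot\mathrm{id}$.

\emph{Step 2: a modification at the cusps.} Let $\cE$ be the $\Gamma$-equivariant bundle which agrees with $\cE_0$ away from $C$, and whose sections near $\infty$ are $u^{\ad\eta}f(u)$ with $f$ holomorphic and $U$-valued. This condition is preserved by the stabilizer of $\infty$, so it can be transported to the other cusps. In the new frame the connection is
\[
q\frac d{dq}+\frac s6+u^K\,u^{-\ad\eta}B\,u^{\ad\eta}.
\]
The last term is holomorphic and vanishes at $u=0$, because $B$ takes values in $\ad\fm+\C\cdot\mathrm{id}$ and the eigenvalues of $\eta$ on $\fm$ are less than $K$. Since $dq/q=K\,du/u$, the connection on $\cE$ has the scalar residue $Ks/6$ at every cusp.

It follows that $End(\cE)$ has a holomorphic connection. As $Y$ is simply connected, $End(\cE)$ is trivial, so $\cE$ is a direct sum of copies of one line bundle $\mathcal O(a)$. By the residue theorem,
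\[
a=-|C|\,\frac{Ks}6=-\frac{2Ks}{6-K}.
\]
Hence $H^1(Y,\cE)=0$ if $s<6/K-1$, and $H^0(Y,\cE)=0$ if $s>0$. If $s=0$, then $\cE$ is trivial.

\emph{Step 3: invariant sections.} An invariant meromorphic section of $\cE_0$ has an expansion at $\infty$ in powers of $q=u^K$. It belongs to $\cE$ there when, for each $i$, its component in the $i$-eigenspace of $\eta$ has order at least $i$ in $u$. Since $|i|<K$, this says that the expansion is holomorphic and has constant term in $U^-$. With $\pi:Y\to Y/\Gamma$ the quotient map, we get an exact sequence
\[
0\to(\pi_*\cE)^\Gamma\to(\pi_*\cE_0)^\Gamma\to U/U^-\to0,
\]
whose last term is supported at the cusp. The constant terms of the global invariant sections of $\cE_0$ make up exactly $U^+$. Therefore $U/(U^++U^-)$ embeds in $H^1(Y,\cE)^\Gamma$, and taking constant terms maps $H^0(Y,\cE)^\Gamma$ onto $U^+\cap U^-$. This proves (a) and (b).

In case (c), $\kappa$ gives a nondegenerate $\mathcal O_Y$-valued form on $\cE_0$, and also on $\cE$, since $u^{\ad\eta}$ preserves $\kappa$. As $\cE$ is trivial, we obtain a nondegenerate $\Gamma$-invariant $\C$-valued form on $H^0(Y,\cE)$. It stays nondegenerate on the invariants. Taking constant terms preserves the form, so $\kappa$ is nondegenerate on $U^+\cap U^-$. Finally, let $v\in U^+\cap U^-$, where now $U^+=\fh$. Then $[v,\eta]$ is orthogonal to $U^-$, and by \eqref{eq:residue} it lies in $[\fh,\gamma]+[\fh,\fh^\perp]\subseteq\fh^\perp$. By (a), it is zero.
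\end{proof}

\section{Orbits}\label{sec:orbits}

Fix an adapted pair $(x,\fa)$. Let $\gamma$ be the orthogonal projection of $\frac6Kd'$ to $\fa$. It is rational, and
\begin{equation}\label{eq:center}
\kappa(d'/K-\gamma/6,\ \fa_0)=0 .
\end{equation}
Let $M\supseteq T$ be the connected reductive subgroup whose roots are those that restrict to integer constants on $\fa$. The torus $T_0$ is central in $M$, and $P_M=P\cap M$ is parabolic in $M$. We use the notation of \S\ref{sec:modular} for $\fm=\Lie M$. Thus $x\in\fm^1$, and
\[
\fp_\fa=\fp\cap\fm^0,\qquad V_\fa=\fm^1/(\fp\cap\fm^1).
\]

Let $H\subseteq M$ be the connected subgroup with Lie algebra $\fh$. Call $y\in M/P_M$ \define{distinguished} if $T_0$ is a maximal torus of the stabilizer $H_y$. The identity component of $H_y$ then has a central maximal torus, so
\begin{equation}\label{eq:hy}
\fh_y=\fa_0\oplus\fu,
\end{equation}
where $\fu$ is an ideal consisting of nilpotent elements.

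The point $y=\exp(x)P_M$ is distinguished. Indeed, the projection of $H$ to its Levi factor has unipotent kernel, and by Lemma \ref{lem:linear}(a) it maps $H_y^\circ$ into $P_x$, in which $T_0$ is a maximal torus.

\begin{lemma}\label{lem:lift}
Every distinguished point can be written as $gP_M$, with $g\in M$ such that $\eta=gd'$ satisfies \eqref{eq:residue}.
\end{lemma}

\begin{proof}
Write the point as $y=g_1P_M$, and put $v=g_1d'/K-\gamma/6$. By \eqref{eq:center}, $v$ is orthogonal to the central subspace $\fa_0$. An element central in a Levi factor of a parabolic subalgebra is orthogonal to all nilpotent elements of that subalgebra. Applying this to $g_1d'\in g_1\fp$ and to $\gamma\in\fg^{\ge0}$, we see that $v$ is also orthogonal to $\fu$. So $v$ is orthogonal to $\fh_y=\fh\cap g_1\fp$, which means that
\[
v\in\fh^\perp+g_1(\fp_u\cap\fm).
\]
Hence some $\eta\in g_1\bigl(d'+(\fp_u\cap\fm)\bigr)$ satisfies \eqref{eq:residue}. Since $\ad d'$ is invertible on $\fp_u$, the set $d'+(\fp_u\cap\fm)$ is one orbit of the unipotent radical of $P_M$. Thus $\eta=gd'$ for some $g\in g_1P_M$.
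\end{proof}

\begin{lemma}\label{lem:open}
The group $H$ has an open orbit on $M/P_M$.
\end{lemma}

\begin{proof}
By the Bruhat decomposition, the open orbit of the parabolic subgroup with Lie algebra $\fm^{\ge0}$ contains a point $\dot wP_M$ with $\dot w\in N_M(T)$. Put $\fq=\dot w\fp$. Openness means that $\fm^n\subseteq\fq$ for $n<0$. By Lemma \ref{lem:dense}, applied to $w^{-1}\fa$, there is a $z\in\fm^1$ for which $\ad z:\fm^0\cap\fq\to\fm^1/(\fm^1\cap\fq)$ is surjective. Lemma \ref{lem:linear}(b) gives $\fm=\fh+e^{\ad z}(\fm\cap\fq)$, so the $H$-orbit of $\exp(z)\dot wP_M$ is open.
\end{proof}

\begin{proposition}\label{prop:rigid}
The map $\ad x:\fp_\fa\to V_\fa$ is surjective, with kernel $\fa_0$.
\end{proposition}

\begin{proof}
Let $P'\subseteq M$ be the parabolic subgroup whose roots satisfy $\alpha(d')\le0$. It shares the Levi subgroup $Z_M(d')$ with $P_M$, so the two groups have the same dimension. (They are equal if $k\le4$.)

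Let $y=gP_M$ be distinguished, with $g$ and $\eta=gd'$ as in Lemma \ref{lem:lift}. Apply Lemma \ref{lem:key} with $U=\fm$ and $s=0$, so that $U^+=\fh$ and $U^-=g\fp'$. By part (a),
\begin{equation}\label{eq:transverse}
\fm=\fh+g\fp',\qquad\text{or equivalently}\qquad\fh^\perp\cap g\fp'_u=0 .
\end{equation}
Thus $gP'$ lies in the open $H$-orbit of $M/P'$. By part (c), its stabilizer $\fr=\fh\cap g\fp'$ commutes with $\eta$. Hence $\fr\subseteq g\fp$, and so $\fa_0\subseteq\fr\subseteq\fh_y$. The form $\kappa$ is nondegenerate on $\fr$, while the ideal $\fu$ in \eqref{eq:hy} is orthogonal to $\fh_y$. Therefore $\fr=\fa_0$, and
\begin{equation}\label{eq:dim}
\dim H-\dim\fa_0=\dim M/P'=\dim M/P_M .
\end{equation}

Next we show that the distinguished points form one $H$-orbit. Let $y_1=g_1P_M$ be another, with $\eta_1=g_1d'$ satisfying \eqref{eq:residue}. Then $g_1P'$ also lies in the open orbit of $M/P'$. Condition \eqref{eq:residue} is $H$-invariant, since $H$ preserves $\fh^\perp$ and $H\gamma\subseteq\gamma+\fh^\perp$. After translating $g_1$ by $H$, we may therefore assume $g_1P'=gP'$. Now $\eta_1-\eta$ lies in $\fh^\perp\cap g\fp'_u$, which is zero by \eqref{eq:transverse}. So $g^{-1}g_1\in Z_M(d')\subseteq P_M$, and $y_1=y$.

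By \eqref{eq:dim}, the points of the open orbit in Lemma \ref{lem:open} have stabilizer algebra $\fa_0$, so they are distinguished. Hence $\exp(x)P_M$ lies in this orbit. The proposition follows from Lemma \ref{lem:linear}.
\end{proof}

\begin{proposition}\label{prop:weights}
Suppose $k\le4$. The map $\ad x:\fp^s\to V^{s+1}$ is injective for $s>0$ and surjective for $s\le0$. If $k\le2$, then $\beta(\gamma)\ge0$ for all $\beta\in\Phi_V$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:lift} to $\exp(x)P_M$, and take $U=\bigoplus_{n\in\Z}\fg^{s+n}$. Since $d'=d$, we have
\[
U^-=g(U\cap\fp)=e^{\ad x}(U\cap\fp).
\]
As $6/K-1>0$, the first assertion follows from Lemmas \ref{lem:key} and \ref{lem:linear}. If $k\le2$, then $6/K-1\ge1$, and the same lemmas give $V^{s-1}=0$ for all $s<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orbits}]
By Lemma \ref{lem:adapted}, each orbit has an adapted pair $(x,\fa)$. By Proposition \ref{prop:rigid}, the flat $\fa$ is residual and $x$ lies in the dense $P_\fa$-orbit of $V_\fa$. So the orbit is $O_\fa$.

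Conversely, let $\fa$ be residual and let $x\in V_\fa$ be general. By Lemma \ref{lem:dense}, the centralizer of $S_\fa$ in $\hP_x$ has dimension $\dim\fp_\fa+1-\dim V_\fa=\dim S_\fa$. Thus $(x,\fa)$ is adapted. If $\fb$ is also residual and $O_\fa=O_\fb$, it follows that $S_\fa$ and $S_\fb$ are conjugate, so $\fb\in W_L\fa$. Clearly $O_{w\fa}=O_\fa$ for $w\in W_L$. This proves the bijection.

Let $N=V/[\fp,x]$. By Proposition \ref{prop:rigid}, the weights of $S_\fa$ on $N$ are all nonzero. Their restrictions to $\fa\times\{1\}$ are nonzero affine functions, with product $e_\fa$. Hence $e_\fa\ne0$.

If $k\le4$, Proposition \ref{prop:weights} gives an exact sequence of $S_\fa$-modules
\[
0\to\fp^{>0}\to V^{>1}\to N\to0 .
\]
Taking dimensions and products of weights proves the assertions about $R_\fa$.
\end{proof}

\section{Formulas}\label{sec:formulas}

We first identify the cohomology of an orbit.

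\begin{lemma}\label{lem:cohomology}
Let $\fb$ be residual. Then $H^*_{\hP}O_\fb$ vanishes in odd degrees, and $H^{2j}_{\hP}O_\fb=\Q[\fb]^{W_\fb}_{\le j}$. The Euler class of the normal bundle of $O_\fb$ is $e_\fb$.
\end{lemma}

\begin{proof}
Let $x\in V_\fb$ be general, so that $S_\fb$ is a maximal torus of $\hP_x$. Then $H^*_{\hP}O_\fb$ is the ring of polynomials on $\Lie S_\fb$ invariant under the normalizer of $S_\fb$ in $\hP_x$. Each $\dot w$ in \eqref{eq:normalizer} preserves the dense $P_\fb$-orbit in $V_\fb$, so each coset in \eqref{eq:normalizer} meets $\hP_x$. The normalizer therefore acts as $W_\fb$ does. The Euler class is the product of the weights on $V/[\fp,x]$.
\end{proof}

In depth at most two, there is also a resolution of singularities.

\begin{proposition}\label{prop:resolution}
Suppose $k\le2$, and let $\fa$ and $\gamma$ be as in Theorem \ref{thm:orbits}. The connected subgroup $Q\subseteq P$ with Lie algebra $\fp^{\le0}$ is parabolic, and the natural map
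\[
P\times^QV^{\le1}\longrightarrow\overline{O_\fa}
\]
is proper and birational.
\end{proposition}

\begin{proof}
Let $x\in V_\fa$ be general. By Proposition \ref{prop:weights}, the algebra $\fp^{\le0}$ contains $\fp_u$, so $Q$ is parabolic. The same proposition shows that $Qx$ is dense in the $Q$-module $V^{\le1}$, and that $P_x^\circ\subseteq Q$. Hence the map is proper with image $\overline{O_\fa}$, and on a dense open set it is $P/Q_x\to P/P_x$.

It remains to show that $P_x\subseteq Q$. By conjugacy of maximal tori, $\hP_x\subseteq\hP_x^\circ\cdot N_{\hP}(S_\fa)$. The first factor is $P_x^\circ S_\fa$, which lies in $Q\times\C^*$. The group $W_\fa$ fixes $d$ and preserves $\fa$, so it fixes $\gamma$. Its representatives thus lie in $Z_L(\gamma)\subseteq Q$. Since also $P_\fa\subseteq Q$, the second factor lies in $Q\times\C^*$ by \eqref{eq:normalizer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
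The generality required of the nodes on $\fb$ is that they avoid the zeros of $e_\fb$ and impose independent conditions on $\C[\fb]^{W_\fb}_{\le c-c_\fb}$. Since $e_\fb\neq0$, this is a nonempty open condition.

List the chosen flats as $\fb_1,\dots,\fb_r$, with the numbers $c_i=c_{\fb_i}$ weakly increasing. The set $\Omega_i=O_{\fb_1}\cup\dots\cup O_{\fb_i}$ is open in $V$, and $O_{\fb_i}$ is closed in it. By Lemma \ref{lem:cohomology} and induction, $\Omega_i$ has no odd equivariant cohomology, and the Gysin sequences are short exact:
\[
0\to\Q[\fb_i]^{W_{\fb_i}}_{\le c-c_i}\xrightarrow{\ \iota_i\ }H^{2c}_{\hP}\Omega_i\to H^{2c}_{\hP}\Omega_{i-1}\to0 .
\]
The complement of $\Omega_r$ has codimension greater than $c$, so $H^{2c}_{\hP}\Omega_r=\Q[\ft]^{W_L}_{\le c}$. Adding dimensions shows that there are $m$ nodes.

Extend scalars to $\C$, and let $F\in\C[\ft]^{W_L}_{\le c}$ vanish at all the nodes. Suppose that $F$ restricts to zero on $\Omega_{i-1}$. Then its restriction to $\Omega_i$ is $\iota_i(f)$ for some $f$, and $F|_{\fb_i}=e_{\fb_i}f$ by the self-intersection formula. So $f$ vanishes at the nodes on $\fb_i$, and $f=0$. By induction $F=0$. This proves that $\Delta(\xi_1,\dots,\xi_m)\ne0$.

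The class of $\overline{O_\fa}$ restricts to $e_\fa$ on $O_\fa$. It restricts to zero on the other orbits of codimension at most $c$, since they do not meet $\overline{O_\fa}$. Its values at the nodes are therefore $e_\fa(\xi_1),0,\dots,0$. The right side of \eqref{eq:det} has the same values, so \eqref{eq:det} holds.

If $k\le2$, Proposition \ref{prop:resolution} shows that the class of $\overline{O_\fa}$ is the integral over $P/Q$ of the Euler class of the bundle with fiber $V/V^{\le1}$. The torus-fixed points of $P/Q$ are indexed by $W_L/W_\gamma$. At the base point, this bundle has weights $\beta-h$ for $\beta\in\Phi_V$ with $\beta(\gamma)>1$, and the tangent weights are the $\alpha\in\Phi_P$ with $\alpha(\gamma)>0$. The localization formula gives \eqref{eq:sum}.

Finally, let $\mathbf O\subseteq\cV\otimes\cL^*$ be the subvariety with fiber $\overline{O_\fa}$. Its class is $F_\fa(\cP,\cL)\cap[\cV\otimes\cL^*]$, by the universal property of the equivariant class. The section $\phi$ is a regular embedding, and the refined pullback $\phi^![\mathbf O]$ is a class on $D$ whose image in $X$ is $F_\fa(\cP,\cL)\cap[X]$. When $D$ has pure codimension $c$, the intersection is proper. By \cite[Proposition 7.1]{fulton}, each component of $D$ then occurs with positive multiplicity, and this multiplicity is its length in $D$ if $\mathbf O$ is Cohen--Macaulay at the image of its generic point. Since $\mathbf O$ is \'etale-locally $X\times\overline{O_\fa}$, the last assertion follows.
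\end{proof}

\section{Triality symmetry}\label{sec:triality}

We conclude with the two maximal parabolic subgroups of $G_2$.

For the one of depth $2$, we have $L=GL(E)$ with $\dim E=2$, and $V$ is the space of triality-symmetric maps \cite[\S5]{and}. With $x_1,x_2$ the weights of $E^*$,
\[
\Phi_V=\{2x_1-x_2,\ x_1,\ x_2,\ 2x_2-x_1,\ x_1+x_2\}.
\]
The roots of $L$ are $\pm(x_1-x_2)$, and $d=(1,1)$ in the coordinates $(x_1,x_2)$. Projecting $2d$ to the residual flats and applying \eqref{eq:sum} gives the following table.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c}
\fa&\gamma&c_\fa&F_\fa(\cP,\cL)\\ \hline
x_1+x_2=1&(\frac12,\frac12)&0&1\\
x_1=x_2=1&(1,1)&1&x_1+x_2-h\\
x_2=1&(\frac32,1)&2&2(x_1+x_2-h)(x_1+x_2-2h)\\
2x_2-x_1=1&(2,\frac32)&3&3(x_1-h)(x_2-h)(x_1+x_2-h)\\
\ft&(2,2)&5&\prod_{\beta\in\Phi_V}(\beta-h)
\end{array}
\]
For instance, the fourth row is the symmetrization of
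\[
R_\fa=\frac{(x_1-1)(x_2-1)(x_1+x_2-1)(2x_1-x_2-1)}{x_1-x_2}.
\]
The last two orbit closures are the loci of rank at most $1$ and of rank $0$ \cite[Lemma 5.4]{and}. They are the cone over a twisted cubic and a point, so they are Cohen--Macaulay. Taking $\cP$ to be induced from a rank $2$ vector bundle and $\cL$ to be trivial, we recover \eqref{eq:anderson} under the hypotheses of \cite[Theorem 1.2]{and}.

\begin{remark}
On the orbit of codimension $1$, the Euler class $x_1+x_2-h$ restricts to $h$. It vanishes if the scaling action is forgotten, which is the difficulty noted in \cite[Remark 5.3]{and}.
\end{remark}

The other maximal parabolic subgroup has depth $3$. In suitable coordinates,
\[
\Phi_V=\{y_1,\ y_2,\ y_1+y_2,\ 2y_1+y_2,\ y_1+2y_2\},
\]
the roots of $L$ are $\pm(y_1-y_2)$, and $d=(1,1)$. Up to $W_L$, the residual flats are the point $(1,0)$, the lines $2y_1+y_2=1$, $y_1+y_2=1$ and $y_1=1$, and the plane. By \eqref{eq:R}, the orbits have codimensions $0,1,2,3,5$.

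For the first line, $\gamma=(-\frac14,\frac32)$. This is negative on the root $y_1$, so $\fp^{\le0}$ is not parabolic, and we use \eqref{eq:det}. We have
\[
R_\fa=\frac{(y_2-1)(y_1+y_2-1)(y_1+2y_2-1)}{(-y_1)(y_2-y_1)},\qquad e_\fa=-2y_1 .
\]
With the basis $1,\ y_1+y_2$ and the nodes $\xi_1=\gamma$, $\xi_2=(1,0)$, the class is $2(y_1+y_2-h)$. This agrees with the geometry: $G/P$ is a five-dimensional quadric, and the orbit closure is the quadratic cone of null directions in its tangent space.

\end{document}
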